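\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sol}{\mathfrak{s}}

\title{All solutions of the higher-order Painlev\'e III equations:\\
boundary values, convergent expansions and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the isomonodromy equations of an $n\times n$ linear system with two second order poles. Wang and Xu parameterized almost all solutions by iterated limits at a boundary point. We show that these limits can be taken simultaneously. We then parameterize all solutions, bijectively, by a boundary value and an integer vector. Every solution is given by quotients of explicit series, which converge up to the first collision of the deformation parameters. We find the monodromy data of every solution and determine exactly which data occur. As applications, we obtain the expansion of an arbitrary solution as $t\to0$, and a Fourier expansion of the tau function in every rank.
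\end{abstract}

\section{Introduction}

This paper concerns the isomonodromic deformations of the $n\times n$ linear system
\begin{equation}\label{lin}
\frac{dF}{d\xi}=\Big(U+\frac{A}{\xi}+\frac{GVG^{-1}}{\xi^2}\Big)F .
\end{equation}
Here $n\ge2$, $(A,G)\in\mathfrak{gl}_n\times\mathrm{GL}_n$, and each of $U=\diag(u_1,\dots,u_n)$, $V=\diag(v_1,\dots,v_n)$ has distinct entries. With $A':=G^{-1}AG$, the deformation equations are
\begin{equation}\label{iso}
\begin{aligned}
\partial_{u_k}A&=[\ad_U^{-1}\ad_{E_k}A,A]+[E_k,GVG^{-1}],&
\partial_{v_k}A&=[U,GE_kG^{-1}],\\
\partial_{u_k}G&=(\ad_U^{-1}\ad_{E_k}A)\,G,&
\partial_{v_k}G&=G\,(\ad_V^{-1}\ad_{E_k}A').
\end{aligned}
\end{equation}
We write $E_{ij}$ for the matrix units and $E_k=E_{kk}$. The operators $\ad_U^{-1},\ad_V^{-1}$ take values in off-diagonal matrices.

For $n=2$ these equations reduce to Painlev\'e III. Its generic behaviour at the origin goes back to Jimbo \cite{Ji}, and in the sine-Gordon case the remaining solutions are also understood \cite{GH}. For general $n$, Wang and Xu \cite[Theorem 1.1]{WX}, building on \cite{Xu,TX}, constructed the \emph{shrinking} solutions. These are characterized by $2n-3$ limits taken in a fixed order, and almost every solution is shrinking. The exceptions include some global solutions of the $tt^*$-Toda equations \cite[Section 6.2]{WX}. For one irregular pole, the description of the non-generic solutions is raised in \cite[Section 1.4]{TX}. The recent $q$-difference theory \cite{LTX} also treats generic solutions. Here we remove both the order of the limits and the word ``almost''.

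The following notation treats the two poles together. Let $M^{[k]}$ be the upper left $k\times k$ block of a matrix $M$, and put $\bar a=2n+1-a$. To a pair $(A,G)$ we attach the matrices
\[
\Lambda_k=A^{[k]}\quad(1\le k\le n),\qquad \Lambda_{2n-k}=A'^{[k]}\quad(1\le k<n),
\]
and the polynomials $P_l(s)=\det(s-\Lambda_l)$, with $P_0=P_{2n}=1$. We call $l\in\{1,\dots,2n-1\}$ a \emph{level}. We also attach the $2n\times2n$ matrix $\bA=\bA(A,G)$ with entries
\[
\bA_{ij}=A_{ij},\quad \bA_{i\bar b}=-G_{ib},\quad \bA_{\bar aj}=(G^{-1})_{aj},\quad \bA_{\bar a\bar b}=-A'_{ab}\qquad(1\le i,j,a,b\le n).
\]
The diagonal parts $\Theta,\Theta'$ of $A,A'$ are constant along solutions. Their entries $\theta_i=A_{ii}$ and $\theta_{\bar a}=A'_{aa}$ are the \emph{exponents}. Put $\eta_i=1$ and $\eta_{\bar a}=-1$. As times we use
\[
x_i=\log u_i,\qquad x_{\bar a}=-\log v_a,\qquad q_l=e^{x_l-x_{l+1}} .
\]
Thus $q_k=u_k/u_{k+1}$ and $q_{2n-k}=v_k/v_{k+1}$ for $k<n$, and $q_n=u_nv_n=:t$. For $1\le i<j\le2n$ put $q_{ij}=q_i\cdots q_{j-1}$. Put $h_{ij}=1$ if $i\le n<j$, and $h_{ij}=1-q_{ij}$ otherwise.

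On the convex domain
\[
\Omega=\{x\in\CC^{2n}:\ |q_l|<1\text{ for all }l\ne n\}
\]
no two $u_i$ and no two $v_a$ coincide. By Miwa's theorem \cite{Mi}, every branch of every solution of \eqref{iso} is meromorphic on $\Omega$. From now on, a \emph{solution} is a meromorphic solution on $\Omega$.

\subsection{Simultaneous asymptotics of the shrinking solutions}

Let $g_l$ be the $n\times n$ matrix $q_l^{\Lambda_l}\oplus\Id$, and let $g=g_1\cdots g_n$. Define
\begin{equation}\label{flow}
\varphi_q(A,G)=\big(gAg^{-1},\ g\,G\,g_{n+1}\cdots g_{2n-1}\big).
\end{equation}
Let $\Phi_x$ be $\varphi_q$ followed by $(A,G)\mapsto(U^{-\Theta}AU^{\Theta},U^{-\Theta}GV^{-\Theta'})$.

\medskip
\noindent\textbf{Boundary Condition.} Let $\cB$ be the set of $\bb=(A_0,G_0)$ such that, on each level $l$, the real parts of the eigenvalues of $\Lambda_l(\bb)$ differ by less than $1$. This is the condition of \cite{WX}. Let $\cB_0\subset\cB$ be the subset on which all these eigenvalues satisfy $0\le\operatorname{Re}\lambda<1$.

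\begin{theorem}\label{thm:joint}
Let $\bb\in\cB$, and let $\sigma_l<1$ exceed all differences of real parts of eigenvalues of $\Lambda_l(\bb)$. There is a unique solution $\sol(\bb)=(A,G)$ such that
\begin{equation}\label{joint}
\Phi_x^{-1}\big(A(x),G(x)\big)=\bb+O\Big(\sum_l|q_l|^{1-\sigma_l}\Big)
\end{equation}
as all $q_l\to0$ with bounded arguments, at arbitrary relative rates. It is the shrinking solution of \cite{WX} with boundary value $\bb$.
\end{theorem}

\subsection{Parameterization and expansion of all solutions}

Call $\bb$ \emph{generic} if the $n^2$ eigenvalues of $\Lambda_1,\dots,\Lambda_{2n-1}$ are pairwise distinct modulo $\ZZ$. The non-generic points form an analytic hypersurface. For generic $\bb$, define $c_\lambda^\pm$ by
\begin{equation}\label{cpm}
\bA(\varphi_q\bb)_{l,l+1}=\sum_\lambda c^+_\lambda q_l^{\lambda},\qquad
\bA(\varphi_q\bb)_{l+1,l}=\sum_\lambda c^-_\lambda q_l^{-\lambda},
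\end{equation}
where $\lambda$ runs over the eigenvalues of $\Lambda_l$. Closed formulas are given in Lemma \ref{lem:chain}. Let $X_l$ be the set of all $\lambda+r$ with $r\in\ZZ$. Put $\epsilon(\lambda+r)=1$ for $r\ge0$ and $\epsilon(\lambda+r)=-1$ for $r<0$. With $\rho_l=P_{l-1}P_{l+1}/P_l^2$, put
\begin{equation}\label{cy}
c(\lambda+r)=c_\lambda^+\prod_{j=1}^r\rho_l(\lambda+j),\qquad
c(\lambda-1-r)=c_\lambda^-\prod_{j=1}^r\rho_l(\lambda-j)\qquad(r\ge0).
\end{equation}
A \emph{configuration} $S$ is a family of finite sets $S_l\subset X_l$, with $S_0=S_{2n}=\emptyset$. Its weight is
\[
\wt(S)=\prod_l\Big(\prod_{y\in S_l}c(y)
\prod_{\substack{(y,y')\in S_l\times S_l\\ y\ne y'}}(y-y')^{\epsilon(y)\epsilon(y')}
\prod_{(y,y')\in S_l\times S_{l+1}}(y'-y)^{-\epsilon(y)\epsilon(y')}\Big).
\]
Its charge $N(S)$, degree $\bd(S)$ and exponent $\alpha(S)$ are given by
\[
N(S)=\sum_l\sum_{y\in S_l}\epsilon(y)(e_l-e_{l+1}),\qquad
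d_l(S)=\sum_{\lambda+r\in S_l}|r|,\qquad
\alpha_l(S)=\sum_{y\in S_l}\epsilon(y)y .
\]
The charge lies in $\mathcal Q=\{N\in\ZZ^{2n}:\sum N_j=0\}$. Let $\mathcal T_{N,\bd}(\bb)$ be the sum of the finitely many weights of charge $N$ and degree $\bd$. It is symmetric in the eigenvalues of each level, so it is a rational function of $\bb$. Define
\begin{equation}\label{tau}
\tau_N(x;\bb)=\sum_{\bd\ge0}\mathcal T_{N,\bd}(\varphi_q\bb)\,q^{\bd}.
\end{equation}
For generic $\bb$ this is $\sum_{N(S)=N}\wt(S)\,q^{\alpha(S)}$.

Write $\CC^K$ for the span of the $e_j$ with $j\in K$. Call $(\bb,N)\in\cB_0\times\mathcal Q$ \emph{admissible} if
\[
\sum_{j\in K}N_j\ge0\quad\text{for every $K\subset\{1,\dots,2n\}$ with }\bA(\bb)\,\CC^K\subset\CC^K .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
$(1)$ The functions $\mathcal T_{N,\bd}$ have no poles on $\cB$. The series \eqref{tau} converges absolutely and locally uniformly on $\Omega\times\cB$. For $\bb\in\cB_0$, we have $\tau_N(\cdot\,;\bb)\not\equiv0$ if and only if $(\bb,N)$ is admissible.

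$(2)$ Let $(\bb,N)$ be admissible. Put $\theta^N_j=\theta_j(\bb)+\eta_jN_j$ and $\omega_j=(-1)^{N_1+\dots+N_j}e^{\theta_j^Nx_j}$. Then
\begin{equation}\label{formula}
\bA_{ij}=\frac{\omega_j}{\omega_i}\,h_{ij}\,\frac{\tau_{N+e_i-e_j}}{\tau_N},\qquad
\bA_{ji}=\frac{\omega_i}{\omega_j}\,\frac{h_{ij}}{q_{ij}}\,\frac{\tau_{N-e_i+e_j}}{\tau_N}\quad(i<j),\qquad
\bA_{jj}=\eta_j\theta_j^N
\end{equation}
is the matrix $\bA(A,G)$ of a solution $\sol(\bb,N)$. Moreover $\sol(\bb,0)=\sol(\bb)$.

$(3)$ The map $(\bb,N)\mapsto\sol(\bb,N)$ is a bijection from the set of admissible pairs onto the set of \emph{all} solutions.
\end{theorem}

There is no assumption of non-resonance, diagonalizability or irreducibility. The series converge for all $t\neq0$ and all $0<|u_1|<\dots<|u_n|$, $0<|v_1|<\dots<|v_n|$. For $N\ne0$ we do not claim a limit of the form \eqref{joint}; the expansion \eqref{formula} takes its place.

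\subsection{The monodromy problem for all solutions}

We compute monodromy near the points of $\Omega$ with $\arg u_i=-\pi/2$ and $\arg v_a=\pi/2$. Let $F^{(\infty)},F^{(0)}$ be the canonical solutions of \eqref{lin} in the direction $\arg\xi=0$. Put
\[
\nu=F^{(\infty)}(\xi)^{-1}F^{(\infty)}(e^{2\pi\I}\xi),\qquad C=(F^{(\infty)})^{-1}F^{(0)},\qquad \nu'=C^{-1}\nu^{-1}C .
\]
The Stokes matrices are the upper ($+$) and lower ($-$) unitriangular factors in
\begin{equation}\label{LU}
\nu=S_-^{-1}e^{2\pi\I\Theta}S_+,\qquad \nu'=(S'_-)^{-1}e^{-2\pi\I\Theta'}S'_+ .
\end{equation}
A \emph{monodromy datum} is any $(\theta,\nu,C)\in\CC^{2n}\times\mathrm{GL}_n^2$ that has $\tr\Theta=\tr\Theta'$ and admits factorizations \eqref{LU}. A pair of subsets $I,J\subset\{1,\dots,n\}$ is \emph{invariant} if $\nu\,\CC^I=\CC^I=C\,\CC^J$. Its degree is the integer $\deg(I,J)=\sum_{i\in I}\theta_i-\sum_{a\in J}\theta_{\bar a}$.

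\begin{theorem}\label{thm:mono}
$(1)$ The solution $\sol(\bb,N)$ has exponents $\theta^N$, and the same Stokes and connection matrices as $\sol(\bb)$. Hence \eqref{WXmono} below gives the monodromy of every solution.

$(2)$ A monodromy datum comes from a solution if and only if $\deg(I,J)\ge0$ for every invariant pair.
\end{theorem}

\subsection{Applications and related work}

In Section \ref{sec:app} we expand an arbitrary solution as $t\to0$. We also write the generic tau function as a Fourier series whose coefficients are products of Barnes functions. For Painlev\'e III such a series is due to Gamayun, Iorgov and Lisovyy \cite{GIL}. For general $n$, an expansion of this shape is conjectured by Liu \cite[Section 5.2]{Liu}; we have not compared normalizations.

Several of our tools come from elsewhere.
\begin{itemize}
\item Sums of Cauchy determinants over Maya diagrams were obtained for Fuchsian systems with generic monodromy in \cite{GL,GaIL}. Fredholm determinants for two irregular points appear in \cite{CGL}. For the convergence of related instanton sums, see \cite{LF}.
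\item The series \eqref{tau} is an infinite soliton sum for the multicomponent KP hierarchy \cite{KL}, with pole conditions as in \cite{BC}. Deriving a difference Lax pair from such conditions is Borodin's method \cite{Bo}.
\item Schlesinger transformations and their determinants are due to Jimbo and Miwa \cite{JM}.
\item Theorem \ref{thm:mono}(2) is a semistability criterion; compare \cite{BHH}.
\end{itemize}
The results of \cite{WX,TX} that we use are stated in Section \ref{sec:prelim}. Theorem \ref{thm:joint} is proved in Section \ref{sec:joint}. Section \ref{sec:series} treats the series for generic $\bb$, and Section \ref{sec:RH} proves Theorems \ref{thm:main} and \ref{thm:mono}.

\section{Preliminaries on the linear system and its monodromy}\label{sec:prelim}

The formal solutions of \eqref{lin} are $Y(\xi)\xi^\Theta e^{U\xi}$ and $GZ(\xi)\xi^{\Theta'}e^{-V/\xi}$, where $Y=\Id+Y_1\xi^{-1}+\cdots$ and $Z=\Id+Z_1\xi+\cdots$. Their coefficients are polynomials in $A,G^{\pm1},u,v$, $(u_i-u_j)^{-1}$ and $(v_a-v_b)^{-1}$. Off the diagonal,
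\[
(Y_1)_{ij}=\frac{A_{ij}}{u_j-u_i},\qquad (Z_1)_{ab}=\frac{A'_{ab}}{v_b-v_a}.
\]
The canonical solutions are the Borel sums of the formal ones \cite{Ba}.

We use the following standard facts \cite{JMU}. At a given time, the monodromy datum depends holomorphically on $(A,G)$ and determines $(A,G)$. The system \eqref{iso} is completely integrable, and it holds exactly when the datum is constant. In that case the formal and canonical solutions satisfy
\begin{equation}\label{deform}
\partial_{u_k}F=(E_k\xi+\ad_U^{-1}\ad_{E_k}A)F,\qquad -\partial_{v_a}F=\xi^{-1}GE_aG^{-1}F .
\end{equation}

Let $\delta_kM$ retain the block $M^{[k]}$ and the diagonal of $M$. Suppose that, for each $k$, the real parts of the eigenvalues of $M^{[k]}$ differ by less than $1$. The system $dF/d\xi=(\pm E_{k+1}+\delta_{k+1}M/\xi)F$ has a canonical solution $F_\infty$ at infinity in the direction $\mp\pi/2$, and a solution $F_0=(\Id+O(\xi))\xi^{\delta_{k+1}M}$. Put
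\[
C_k^\pm=F_\infty^{-1}F_0,\qquad \mathcal C_\pm(M)=C_1^\pm\cdots C_{n-1}^\pm,\qquad
\nu_\pm(M)=\mathcal C_\pm(M)\,e^{2\pi\I M}\,\mathcal C_\pm(M)^{-1}.
\]
These matrices are holomorphic in $M$, and are written with Gamma functions in \cite[Theorem 1.2]{WX}. They preserve every coordinate subspace that $M$ preserves, because the auxiliary systems do.

To state the result of Wang and Xu, take $u_1=v_1=0$. This is no loss, since solutions are invariant under translations of $u$ and of $v$. Put $z_1=u_2$, $w_1=v_2$, and $z_k=1/q_k$, $w_k=1/q_{2n-k}$ for $2\le k<n$.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 5.7]{WX}}]\label{thm:WX}
For $(A_0,G_0)\in\cB$ there is a unique solution with the following limits, for suitable functions $\widehat A_k(z)$, $\widetilde A_k(w)$ and $\widehat G(z,w)$.

$(a)$ As $t\to0$, $A\to\widehat A_{n-1}$ and $t^{-\widehat A_{n-1}}Gw_1^{\Theta'}\to\widehat G$. Also $\widetilde A_{n-1}=-\widehat G^{-1}\widehat A_{n-1}\widehat G$.

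$(b)$ For $2\le k<n$, $\delta_k\widehat A_k\to\delta_k\widehat A_{k-1}$ and $z_k^{\ad\,\delta_k\widehat A_{k-1}}\widehat A_k\to\widehat A_{k-1}$ as $z_k\to\infty$. The same holds for $\widetilde A_k$ and $w_k$. Also $z_1^{\ad\,\Theta}\widehat A_1=\widehat A_0=A_0$ and $\widetilde A_1=-A_0'$.

$(c)$ As $z_{n-1},\dots,z_2,w_{n-1},\dots,w_2\to\infty$ in this order,
\[
\overrightarrow{\prod_{k=1}^{n-1}}\big(z_k^{\delta_k\widehat A_{k-1}}z_k^{-\widehat A_k}\big)\,(z_1\cdots z_{n-1}w_{n-1}\cdots w_2)^{\widehat A_{n-1}}\,\widehat G\,
\overleftarrow{\prod_{k=2}^{n-1}}\big(w_k^{\widetilde A_k}w_k^{-\delta_k\widetilde A_{k-1}}\big)\to G_0 .
\]
The monodromy of this solution is
\begin{equation}\label{WXmono}
\nu=\nu_+(A_0),\qquad \nu'=\nu_-(-A_0'),\qquad C=\mathcal C_+(A_0)\,G_0\,\mathcal C_-(-A_0')^{-1}.
\end{equation}
\end{theorem}

\begin{lemma}[{\cite[Section 5.2]{TX}; see \cite[Lemma 5.14, Remark 5.16]{WX}}]\label{lem:TX}
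The eigenvalues of $\nu_+(M)^{[k]}$ are those of $\exp(2\pi\I M^{[k]})$. Conversely, let $\nu\in\mathrm{GL}_n$, and suppose $\nu^{[k]}$ has eigenvalues $\exp(2\pi\I\lambda^{(k)}_i)$, where
\[
|\operatorname{Re}(\lambda_i^{(k)}-\lambda_j^{(k)})|<1,\qquad \lambda_i^{(k+1)}-\lambda_j^{(k)}\notin\ZZ\setminus\{0\}
\]
for all indices. Then there is a unique $M$ such that $\nu_+(M)=\nu$ and each $M^{[k]}$ has eigenvalues $\lambda_i^{(k)}$.
\end{lemma}

The lemma also holds for $\nu_-$. Indeed, rotating $\xi$ gives $\nu_-(M)=e^{-\pi\I\delta_1M}\nu_+(M)e^{\pi\I\delta_1M}$, and $\delta_1M$ is determined by the $\lambda^{(k)}_i$.

\section{Solutions with prescribed simultaneous asymptotics}\label{sec:joint}

\subsection{The model flow}

We regard $(G,G^{-1}A)$ as canonical coordinates on $T^*\mathrm{GL}_n$. A function $f$ with $df=\tr(f_A\,dA+f_G\,dG\,G^{-1})$ generates the flow $\dot A=[f_A,A]-f_G$, $\dot G=f_AG$. Hence \eqref{iso} is generated by the one-form
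\[
H=\sum_{i<j\le n}A_{ij}A_{ji}\,d\log(u_i-u_j)+\sum_{a<b}A'_{ab}A'_{ba}\,d\log(v_a-v_b)+\sum_{i,a}G_{ia}(G^{-1})_{ai}\,d(u_iv_a).
\]
Write $H=\sum H_jdx_j$. Splitting off $d\log u_j$ and $d\log v_b$ gives
\begin{equation}\label{split}
H=\sum_jH^0_j\,dx_j-\sum_{i<j\le 2n}\bA_{ij}\bA_{ji}\frac{dq_{ij}}{h_{ij}},\qquad
H^0_j=\tfrac12\big(\tr\Lambda_j^2-\tr\Lambda_{j-1}^2-\eta_j\theta_j^2\big),
\end{equation}
where $\Lambda_0$ and $\Lambda_{2n}$ are empty.

The functions $\frac12\tr\Lambda_l^2$ and $\theta_j$ Poisson commute, since they belong to the Gelfand--Tsetlin systems \cite{GS} of $A$ and $A'$. The flow of $\frac12\tr\Lambda_l^2$ for time $\log q_l$ fixes $\Lambda_l$. It multiplies $G$ by $g_l$, on the left for $l\le n$ and on the right for $l>n$. Applying these flows from the middle level outwards gives \eqref{flow}. Therefore $\varphi_q$ is a symplectic group action, and $\Phi_x$ is the flow of $\sum H_j^0dx_j$. Both preserve all $P_l$ and $\theta_j$.

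Let $\pi$ delete the last coordinate of a vector, and let $\iota$ append a zero. Write $M_{[k],k+1}$ and $M_{k+1,[k]}$ for the column and the row bordering $M^{[k]}$. For $\bb=(A,G)$ define
\[
\begin{array}{c|ccc|ccc}
 &\phi_l^+&T_l^+&\psi_l^+&\phi_l^-&T_l^-&\psi_l^-\\ \hline
l<n&e_l^T&\pi&A_{[l],l+1}&A_{l+1,[l]}&\iota&e_l\\
l=n&e_n^T&G\iota&-Ge_n&e_n^TG^{-1}&\pi G^{-1}&e_n\\
l=2n-k>n&A'_{k+1,[k]}&\iota&-e_k&e_k^T&\pi&-A'_{[k],k+1}
\end{array}
\]

\begin{lemma}\label{lem:chain}
For $i<j$,
\begin{equation}\label{chain}
\begin{aligned}
\bA(\varphi_q\bb)_{ij}&=\phi_i^+q_i^{\Lambda_i}T_i^+q_{i+1}^{\Lambda_{i+1}}\cdots T_{j-2}^+q_{j-1}^{\Lambda_{j-1}}\psi^+_{j-1},\\
\bA(\varphi_q\bb)_{ji}&=\phi_{j-1}^-q_{j-1}^{-\Lambda_{j-1}}T_{j-2}^-\cdots q_{i+1}^{-\Lambda_{i+1}}T_i^-q_i^{-\Lambda_i}\psi_i^- .
\end{aligned}
\end{equation}
Let $\bb$ be generic, and let $\Pi_\lambda$ be the spectral projectors of $\Lambda_l$. Then $c_\lambda^\pm=\phi_l^\pm\Pi_\lambda\psi_l^\pm$ and
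\begin{equation}\label{cc}
c_\lambda^+c_\lambda^-=-P_{l-1}(\lambda)P_{l+1}(\lambda)/P_l'(\lambda)^2\ne0 .
\end{equation}
Moreover, with $\lambda_l$ running over the eigenvalues of $\Lambda_l$, the two entries \eqref{chain} equal
\begin{equation}\label{chain2}
\sum_{\lambda_i,\dots,\lambda_{j-1}}\ \prod_{l=i}^{j-1}c^\pm_{\lambda_l}q_l^{\pm\lambda_l}\ \prod_{l=i}^{j-2}\frac1{\lambda_{l+1}-\lambda_l}.
\end{equation}
\end{lemma}

\begin{proof}
Let $j\le n$. Conjugation by $g_l$ with $l\ge j$ does not change $A^{[j]}$. Also $g_le_j=e_j$ for $l<j$, and $e_i^Tg_l=e_i^T$ for $l<i$. Hence $(gAg^{-1})_{ij}=e_i^Tg_i\cdots g_{j-1}Ae_j$, which is \eqref{chain}. The same cancellations apply to the $(j,i)$ entry, and to $G$, $G^{-1}$ and $A'$.

The table gives
\[
T_l^+\Lambda_{l+1}-\Lambda_lT_l^+=\psi_l^+\phi_{l+1}^+,\qquad \Lambda_{l+1}T_l^--T_l^-\Lambda_l=\psi_{l+1}^-\phi_l^- .
\]
So $\Pi_\lambda T_l^+\Pi_\mu=\Pi_\lambda\psi_l^+\phi_{l+1}^+\Pi_\mu/(\mu-\lambda)$, and similarly for $T_l^-$. This proves \eqref{chain2}.

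Since $\Pi_\lambda$ has rank one, $c_\lambda^+c_\lambda^-=(\phi_l^+\Pi_\lambda\psi_l^-)(\phi_l^-\Pi_\lambda\psi_l^+)$. By Cramer's rule and the Schur complement formula, these factors are $P_{l-1}(\lambda)/P_l'(\lambda)$ and $-P_{l+1}(\lambda)/P_l'(\lambda)$.
\end{proof}

By \eqref{cpm} and the group law, $\varphi_q$ multiplies $c_\lambda^\pm$ by $q_l^{\pm\lambda}$. This gives the second form of \eqref{tau} stated in the introduction.

\subsection{Proof of Theorem \ref{thm:joint}}

\emph{Step 1: variation of constants.} Put $y=\Phi_x^{-1}(A,G)$. By \eqref{split}, the system \eqref{iso} becomes the integrable system $dy=\sum_l\mathcal X_l\,d\log q_l$. Here $\mathcal X_l$ is the Hamiltonian vector field of
\[
-\sum_{i\le l<j}\frac{q_{ij}}{h_{ij}}\,(\bA_{ij}\bA_{ji})\circ\varphi_q .
\]
Fix $\vartheta>0$, and let $\Sigma=\{x:|q_l|<\varepsilon,\ |\arg q_l|<\vartheta\text{ for all }l\}$. For $x\in\Sigma$ and $y$ in a small ball about $\bb$, we have $\|q_l^{\Lambda_l}\|\,\|q_l^{-\Lambda_l}\|=O(|q_l|^{-\sigma_l})$. So \eqref{chain} gives
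\begin{equation}\label{small}
q_{ij}\,(\bA_{ij}\bA_{ji})(\varphi_qy)=O\Big(\prod_{l=i}^{j-1}|q_l|^{1-\sigma_l}\Big).
\end{equation}
By Cauchy's estimates, $\mathcal X_l$ and its $y$-derivative are $O(|q_l|^{1-\sigma_l})$ on a smaller ball, \emph{uniformly in the other times}.

\emph{Step 2: existence and uniqueness.} Put $m(x)=\sum_l|q_l|^{1-\sigma_l}$. The set $\Sigma$ is convex. Along the segment from $x'$ to $x$ each $\log q_l$ is affine, so
\[
\int\sum_l|q_l|^{1-\sigma_l}\,|d\log q_l|=O\big(m(x)+m(x')\big).
\]
Take $\varepsilon$ small. A solution that is close to $\bb$ at one point $x'\in\Sigma$ then exists on all of $\Sigma$, stays in the ball, and satisfies $y(x)-y(x')=O(m(x)+m(x'))$. By Gronwall's inequality, two such solutions satisfy
\[
\sup_\Sigma|y_1-y_2|=O\big(|y_1(x')-y_2(x')|\big).
\]
Choose $x^{(r)}\in\Sigma$ with $m(x^{(r)})\to0$, and let $y_r$ be the solution with $y_r(x^{(r)})=\bb$. The two estimates show that $y_r$ is uniformly Cauchy. The limit satisfies \eqref{joint}.

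The second estimate also gives uniqueness, even among solutions for which $y\to\bb$ only along one such sequence. In particular, the solution does not depend on $\vartheta$. All estimates are locally uniform in $\bb$, so $\sol(\bb)$ is holomorphic in $(x,\bb)$ for $x\in\Sigma$.

\emph{Step 3: comparison with the iterated limit.} The map $\Phi_x$ does not depend on $x_1$ or $x_{2n}$. So the estimates persist at $u_1=v_1=0$. Define the commuting flows
\[
L_k^s(A,G)=(e^{s\delta_kA}Ae^{-s\delta_kA},e^{s\delta_kA}G),\qquad R_k^s(A,G)=(A,Ge^{s\delta_kA'}).
\]
Then
\[
\Phi_x=L_1^{-\log z_1}\cdots L_{n-1}^{-\log z_{n-1}}\,L_n^{\log t}\,R_{n-1}^{-\log w_{n-1}}\cdots R_1^{-\log w_1}.
\]
First suppose that the eigenvalues of all $\Lambda_l(\bb)$ are close to $0$, and take $\sigma_l=1/2$. By Step 1, $y$ converges when a single $q_l$ tends to $0$, with error $O(|q_l|^{1/2})$. The same is true of the limit functions.

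Remove the factor $R_1$ from $\Phi_x(y)$. Then remove $L_n$ and let $t\to0$; remove $L_{n-1}$ and let $z_{n-1}\to\infty$; and so on down to $z_2$. Remove $L_1$, and treat $w_{n-1},\dots,w_2$ in the same way. Every step has a limit, and the last limit is $\bb$. Take for $\widehat A_k$, $\widehat G$, $-\widetilde A_k$ the matrices $A$, $G$, $A'$ of the corresponding limits. The equations $\partial_{v_a}A=[U,GE_aG^{-1}]$ and $\partial_{u_k}A'=[G^{-1}E_kG,V]$, with $V=O(t)$, show that $\widehat A_{n-1}$ is independent of $w$ and $\widetilde A_{n-1}$ of $z$.

Each removal uses a power $q_l^{-X}$, where $X$ is the current value of $\delta_kA$ or $\delta_kA'$. Theorem \ref{thm:WX} uses the limit $X_\infty$ instead. We have $X-X_\infty=O(|q_l|^{1/2})$, and the eigenvalues are small. So $q_l^{\mp X_\infty}q_l^{\pm X}\to\Id$, and the two procedures give the same limits. This proves (a) and (b). The product in (c) telescopes to these removals, by the identity $w^AG=Gw^{A'}$. Thus $\sol(\bb)$ is the solution of Theorem \ref{thm:WX} for such $\bb$.

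The set $\cB$ is connected, since $A_0$ can be scaled to $0$. The monodromy of $\sol(\bb)$ and the right sides of \eqref{WXmono} are holomorphic on $\cB$, and they agree on an open subset. So they agree on $\cB$. The exponents are $\theta(\bb)$ for both solutions. Hence the two solutions coincide for every $\bb\in\cB$. \qed

\section{Series solutions for generic boundary values}\label{sec:series}

In this section $\bb$ is generic.

\subsection{Convergence}

\begin{lemma}\label{lem:conv}
Fix $N\in\mathcal Q$ and $R>1$. Uniformly on compact sets of generic points,
\[
\sum_{N(S)=N,\ \bd(S)=\bd}|\wt(S)|\le e^{o(|\bd|)}R^{-d_n}\qquad\text{as }|\bd|=\sum_l d_l\to\infty .
\]
In particular, \eqref{tau} converges on $\Omega$.
\end{lemma}

\begin{proof}
A configuration of degree $\bd$ has $|S|=O(|\bd|^{1/2})$ points, each of size $O(|\bd|)$. So there are $e^{o(|\bd|)}$ such configurations.

We have $\rho_l(s)=1+O(1/s)$ for $l\ne n$, and $\rho_n(s)=O(s^{-2})$. Thus $c(\lambda+r)$ grows at most polynomially in $|r|$, and on level $n$ it is $O(R^{-|r|})$. Hence $\prod|c(y)|\le e^{o(|\bd|)}R^{-d_n}$.

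For $1\le j\le2n$ put
\[
\chi_j^S(s)=\prod_{y\in S_j}(y-s)^{\epsilon(y)}\prod_{y\in S_{j-1}}(s-y)^{-\epsilon(y)} .
\]
Let $a_i$ be its zeros and $b_k$ its poles. Their numbers differ by $N_j$. Up to sign, the remaining part of $\wt(S)$ is the product over $j$ of
\[
\frac{\prod_{i<i'}(a_i-a_{i'})\prod_{k<k'}(b_k-b_{k'})}{\prod_{i,k}(a_i-b_k)} .
\]
For $N_j\ge0$ this is, up to sign, the Cauchy--Vandermonde determinant with columns $(a_i-b_k)^{-1}$ and $1,a_i,\dots,a_i^{N_j-1}$. For $N_j<0$, exchange $a$ and $b$. The Cauchy entries are bounded because $\bb$ is generic. So the determinant is at most $|S|!\,e^{O(|S|)}|\bd|^{O(1)}=e^{o(|\bd|)}$.
\end{proof}

\subsection{A difference Lax pair}

\begin{prop}\label{prop:series}
If $\tau_N\not\equiv0$, then \eqref{formula} defines a solution. For $N=0$, along this solution,
\begin{equation}\label{dlogtau}
\partial_{x_j}\log\tau_0=H_j-H_j^0(\bb).
\end{equation}
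\end{prop}

\begin{proof}
\emph{Step 1: pole conditions.} At points where $\tau_N\ne0$, define a $2n\times2n$ matrix by
\[
\mathsf M_{ij}(s)=\frac1{\tau_N}\sum_{N(S)=N+e_i-e_j}\wt(S)\,q^{\alpha(S)}\chi_j^S(s).
\]
Keep $s$ outside small disjoint discs of fixed radius about the points of $\bigcup X_l$. Each factor $(1-y/s)^{\pm1}$ has an expansion in $1/s$ to any fixed order, with coefficients and remainder constant bounded by a power of $1+|\bd|$. There are $O(|\bd|^{1/2})$ factors, so together they cost only $e^{o(|\bd|)}$. The same bound holds for $\chi_j^S$ at bounded $s$. By Lemma \ref{lem:conv}, $\mathsf M$ is meromorphic and can be expanded termwise at infinity:
\begin{equation}\label{Masy}
\mathsf M(s)=\big(\Id+\gamma s^{-1}+\cdots\big)\,\diag\big((-1)^{N_1+\dots+N_j}s^{N_j}\big),
\end{equation}
where
\[
\gamma_{ij}=\operatorname{sgn}(j-i)\,\frac{\tau_{N+e_i-e_j}}{\tau_N}\quad(i\ne j),\qquad \gamma_{jj}=-\partial_{x_j}\log\tau_N .
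\]

For $p\in X_l\setminus S_l$, the definition of the weight gives
\begin{equation}\label{add}
\wt(S\cup\{p\})=\wt(S)\,c(p)\,\big(\chi_l^S(p)/\chi_{l+1}^S(p)\big)^{\epsilon(p)} .
\end{equation}
Suppose $\epsilon(p)=1$. Only column $l+1$ of $\mathsf M$ has a pole at $p$. The configurations containing $p$ contribute nothing to column $l$ at $s=p$. By \eqref{add}, the residue of column $l+1$ is $c(p)q_l^p$ times the value of column $l$. For $\epsilon(p)=-1$ the two columns exchange roles, and the factor is $-c(p)q_l^{-p}$. Hence, near $p$,
\begin{equation}\label{local}
\mathsf M(s)=(\text{holomorphic})\cdot\Big(\Id+\frac{\mathsf N_p}{s-p}\Big),\qquad
\mathsf N_p=\begin{cases}c(p)q_l^{p}E_{l,l+1},&\epsilon(p)=1,\\ -c(p)q_l^{-p}E_{l+1,l},&\epsilon(p)=-1.\end{cases}
\end{equation}
So $\det\mathsf M$ is entire. By \eqref{Masy}, the maximum principle on the discs and Liouville's theorem, it equals $\pm1$. Thus the holomorphic factor in \eqref{local} is invertible.

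\emph{Step 2: the difference equation.} Put
\[
Q(s)=\diag\big(e^{-x_j}P_j(s)/P_{j-1}(s)\big),\qquad \mathcal L(s)=\mathsf M(s-1)Q(s)\mathsf M(s)^{-1}.
\]
Note that $Q_{l+1}=q_l\rho_lQ_l$. We claim that $\mathcal L$ is entire. At $p\in X_l$ we must examine
\[
\Big(\Id+\frac{\mathsf N_{p-1}}{s-p}\Big)Q(s)\Big(\Id-\frac{\mathsf N_p}{s-p}\Big).
\]
If $p$ is not an eigenvalue of $\Lambda_l$, the pole is at most simple. Its residue $\mathsf N_{p-1}Q(p)-Q(p)\mathsf N_p$ vanishes by \eqref{cy}. If $p=\lambda$ is an eigenvalue, then $Q_l(\lambda)=0$. The only entry that could be singular is
\[
q_lQ_l(s)\big(\rho_l(s)+c_\lambda^+c_\lambda^-(s-\lambda)^{-2}\big),
\]
and it is holomorphic by \eqref{cc}. This proves the claim. Since $\det\mathcal L$ is a nonzero constant, $\mathcal L^{-1}$ is entire too.

List the indices in the order $1,\dots,n,\bar1,\dots,\bar n$. With $\bA$ given by \eqref{formula}, write
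\[
\big(\omega_i\bA_{ij}/\omega_j\big)=\begin{pmatrix}\mathsf A&-\mathsf G\\ \mathsf H&-\mathsf B\end{pmatrix}.
\]
The off-diagonal entries of $\gamma$ are then
\[
\gamma_{ij}=\frac{u_j\mathsf A_{ij}}{u_j-u_i},\qquad \gamma_{i\bar b}=-\mathsf G_{ib},\qquad
\gamma_{\bar aj}=-v_a\mathsf H_{aj}u_j,\qquad \gamma_{\bar a\bar b}=\frac{v_a\mathsf B_{ab}}{v_b-v_a}.
\]
Also
\begin{equation}\label{Pexp}
(P_j/P_{j-1})^{\eta_j}=s-\theta_j(\bb)-\eta_jH_j^0(\bb)\,s^{-1}+O(s^{-2}).
\end{equation}
Taking polynomial parts at infinity, we get
\[
\mathcal L=\begin{pmatrix}U^{-1}(s-\mathsf A)&U^{-1}\mathsf G\\-V\mathsf H&0\end{pmatrix},\qquad
\mathcal L^{-1}=\begin{pmatrix}0&-\mathsf GV^{-1}\\ \mathsf HU&(s-\mathsf B)V^{-1}\end{pmatrix}.
\]
Multiplying these gives $\mathsf H=\mathsf G^{-1}$ and $\mathsf B=\mathsf G^{-1}\mathsf A\mathsf G$. So \eqref{formula} has the form $\bA(A,G)$.

\emph{Step 3: the differential equations.} Put $\Psi=\mathsf M\,\diag(e^{sx_j})$. It has local factorizations \eqref{local} whose nilpotent matrices do not depend on $x$. Hence $B_k=\partial_{x_k}\Psi\cdot\Psi^{-1}$ is entire, and \eqref{Masy} gives $B_k(s)=sE_k+[\gamma,E_k]$.

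Comparing coefficients gives $\partial_{x_k}\gamma_{ij}=\gamma_{ik}\gamma_{kj}$ for $k\ne i,j$. In particular
\[
\partial_{v_a}\mathsf A=[U,\mathsf GE_a\mathsf G^{-1}],\qquad \partial_{u_k}\mathsf B=[\mathsf G^{-1}E_k\mathsf G,V].
\]
Next, $\mathcal L(s)=\Psi(s-1)\,\diag(P_j/P_{j-1})\,\Psi(s)^{-1}$. Therefore $\partial_{x_k}\mathcal L=B_k(s-1)\mathcal L-\mathcal LB_k(s)$. The upper right blocks of this identity and of the corresponding one for $\mathcal L^{-1}$ give
\begin{align*}
u_k\partial_{u_k}\mathsf G&=\big(\theta_k^NE_k+u_k\,\ad_U^{-1}\ad_{E_k}\mathsf A\big)\,\mathsf G,\\
v_a\partial_{v_a}\mathsf G&=\mathsf G\,\big(\theta_{\bar a}^NE_a+v_a\,\ad_V^{-1}\ad_{E_a}\mathsf B\big).
\end{align*}
Removing the factors $\omega_j$, we obtain three of the four equations \eqref{iso}, and also $\partial_{u_k}A'=[G^{-1}E_kG,V]$. The fourth equation follows from $A=GA'G^{-1}$.

Finally let $N=0$. For $j\le n$, take the $(j,j)$ entry of $\mathsf M(s-1)Q=\mathcal L\,\mathsf M(s)$. For $j>n$, take that of $\mathsf M(s)Q^{-1}=\mathcal L^{-1}\mathsf M(s-1)$. By \eqref{Pexp}, the coefficient of $s^{-1}$ reads $-\gamma_{jj}=H_j-H_j^0(\bb)$. This is \eqref{dlogtau}.
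\end{proof}

\subsection{The boundary value of the series of charge zero}

Let $\mathcal O\subset\cB_0$ be the nonempty open set of generic $\bb$ whose eigenvalues on all levels satisfy $0<\operatorname{Re}\lambda<\varepsilon$. Here $\varepsilon$ is small and depends only on $n$.

\begin{prop}\label{prop:zero}
For $\bb\in\mathcal O$, the solution \eqref{formula} with $N=0$ is $\sol(\bb)$.
\end{prop}

\begin{proof}
Let $x$ go to infinity along a ray with direction $\mathbf r=(1,2,\dots,2n)$. Then all $q_l$ are constant multiples of one parameter $\varrho\to0^+$. A configuration has at most $|\bd|$ points with $\epsilon=-1$. So the terms of degree $\bd$ carry at least the power $\varrho^{(1-\varepsilon)|\bd|}$. Hence $\tau_0=1+O(\varrho^{1-\varepsilon})$.

Let $i<j$. The configurations of least degree with charge $e_i-e_j$ consist of one eigenvalue $\lambda_l$ on each level $i\le l<j$. Those with charge $e_j-e_i$ consist of one point $\lambda_l-1$ on each of these levels. By \eqref{chain2}, their sums are $\bA(\varphi_q\bb)_{ij}$ and $q_{ij}\bA(\varphi_q\bb)_{ji}$. Therefore
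\[
\bA(\mathsf A,\mathsf G)=\bA(\varphi_q\bb)+O(\varrho^{1-2n\varepsilon}).
\]
In canonical coordinates, $\varphi_q$ has Jacobian determinant $1$. It is $O(\varrho^{-\kappa\varepsilon})$ on a fixed ball about $\bb$, with $\kappa$ depending only on $n$. By Cauchy's estimates and Cramer's rule, its second derivatives and its inverse Jacobian obey bounds of the same form. For small $\varepsilon$, the inverse function theorem now gives
\[
\Phi_x^{-1}(A,G)=\varphi_q^{-1}(\mathsf A,\mathsf G)\to\bb .
\]
The uniqueness in Step 2 of the proof of Theorem \ref{thm:joint} completes the proof.
\end{proof}

\section{Schlesinger transformations and the Riemann--Hilbert correspondence}\label{sec:RH}

\subsection{Schlesinger transformations}

Fix a solution $(A,G)$ and $N\in\mathcal Q$. The \emph{$N$-transform} of $(A,G)$ is the solution with the same $\nu$ and $C$ and with exponents $\theta_j+\eta_jN_j$, if there is one.

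Let $\mathbb K$ be the field of meromorphic functions on a small polydisc of times at which the monodromy is computed. Let $W=\mathbb K[\xi,\xi^{-1}]^n$, viewed as a space of rows. To $f\in W$ attach $2n$ formal Laurent series in $1/\zeta$:
\[
f_j=\xi fYe_j\quad(\zeta=\xi),\qquad f_{\bar b}=fGZe_b\quad(\zeta=1/\xi)\qquad(1\le j,b\le n).
\]
For $L\in\ZZ^{2n}$ put $W_L=\{f:\deg_\zeta f_j\le L_j\text{ for all }j\}$. For $R\ge0$, the space $W(R):=W_{(R,\dots,R)}$ consists of the rows involving only $\xi^{-R},\dots,\xi^{R-1}$. It has dimension $2nR$. In particular $W_0=0$.

Put $\partial_k=\partial_{u_k}$ and $\partial_{\bar a}=-\partial_{v_a}$. By \eqref{deform}, the rule $\nabla_kf=\partial_k(fF)F^{-1}$ defines an operator on $W$, and
\begin{equation}\label{nabla}
(\nabla_kf)_j=\partial_kf_j+\delta_{jk}\,\zeta f_j .
\end{equation}

For large $R$, consider the coefficients of $\zeta^r$ in $f_j$ with $N_j<r\le R$. They are $2nR$ linear forms on $W(R)$. Let $D_N$ be their determinant divided by the determinant for $N=0$, which is $\pm(\det G)^R$. Up to sign, $D_N$ does not depend on $R$. It is holomorphic wherever $A$ and $G^{\pm1}$ are. Clearly $D_N\ne0$ in $\mathbb K$ if and only if $W_N=0$.

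Finally, encode a solution by its exponents and by the matrix $\beta$ with $\beta_{jj}=1$ and off-diagonal entries
\begin{equation}\label{beta}
\beta_{ij}=\frac{A_{ij}}{u_j-u_i},\qquad \beta_{i\bar b}=G_{ib},\qquad \beta_{\bar aj}=(G^{-1})_{aj},\qquad \beta_{\bar a\bar b}=\frac{A'_{ab}}{v_b-v_a}.
\end{equation}

\begin{lemma}[cf.\ \cite{JM}]\label{lem:schl}
The $N$-transform exists if and only if $W_N=0$. In that case $W_{N+e_i}$ is a line. The $i$-th row of the matrix $\beta^N$ of the transform is proportional to the vector of the coefficients of $\zeta^{(N+e_i)_j}$ in $f_j$, where $f$ spans this line. For distinct $i,j,k$,
\begin{equation}\label{darboux}
\beta^N_{ij}=\pm D_{N+e_i-e_j}/D_N,\qquad \partial_k\beta^N_{ij}=\beta^N_{ik}\beta^N_{kj}.
\end{equation}
The sign does not depend on the solution.
\end{lemma}

\begin{proof}
Suppose $W_N=0$. Then the forms defining $D_N$ are coordinates on $W(R)$. So $W_{N+e_i}$ is spanned by a unique $f^i$ whose $i$-th series is monic of degree $N_i+1$. Let $\mathcal R$ be the matrix with rows $f^1,\dots,f^n$. Then, for some matrix $G^N$,
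\[
\mathcal RY=(\Id+O(\xi^{-1}))\,\diag(\xi^{N_j}),\qquad \mathcal RGZ=(G^N+O(\xi))\,\diag(\xi^{-N_{\bar b}}).
\]
Since $\sum N_j=0$, the Laurent polynomial $\det\mathcal R$ is a power of $\xi$, and $\det G^N=\det G$. So $\mathcal RF^{(\infty)}$ and $\mathcal RF^{(0)}$ are the canonical solutions of a system \eqref{lin} with the required constant monodromy. Its coefficients are the $N$-transform.

Conversely, suppose the transform exists, with canonical solution $F^N$ at infinity. Then $\mathcal R=F^N(F^{(\infty)})^{-1}$ and its inverse are single valued, with polynomial growth at $0$ and $\infty$. So they are Laurent polynomials. The map $f\mapsto f\mathcal R$ multiplies $f_j$ by $\zeta^{N_j}$, and identifies the space $W_L$ of the transform with $W_{N+L}$. Taking $L=0$ gives $W_N=0$.

This identification reduces the claim on the rows of $\beta^N$ to $N=0$. There it follows from $f^i=e_i^T$ and $f^{\bar a}=\xi^{-1}e_a^TG^{-1}$. The first formula in \eqref{darboux} is Cramer's rule. By \eqref{nabla}, $\nabla_kf^i\in W_{N+e_k}$ for $k\ne i$. So $\nabla_kf^i=\beta^N_{ik}f^k$, which gives the second formula.
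\end{proof}

For $I,J\subset\{1,\dots,n\}$, write $\bar J=\{\bar a:a\in J\}$. For a set $K$ of indices, write $N_K=\sum_{j\in K}N_j$.

\begin{lemma}\label{lem:obstruction}
If $W_N\ne0$, there is an invariant pair $(I,J)$ with $N_{I\cup\bar J}<0$.
\end{lemma}

\begin{proof}
Let $K=I_1\cup\bar J_1$ be the set of $j$ such that $f_j\ne0$ for some $f\in W_N$. Let $W^K$ be the $\mathbb K[\xi^{\pm1}]$-module of all $f\in W$ with $f_j=0$ for $j\notin K$, and let $\ell$ be its rank. Since $Y$ and $GZ$ are invertible, $\ell\le|I_1|$ and $\ell\le|J_1|$. Projection to some $\ell$ coordinates is injective on $W^K$. So $\dim(W^K\cap W(R))\le2\ell R$.

For $k\in K$, choose $f\in W_N$ with $f_k\ne0$. By \eqref{nabla}, $\nabla_k$ preserves $W^K$, raises $\deg f_k$ by exactly one, and raises no other degree. Iterating it gives an element of $W^K$ for each value of $\deg f_k$ in $(N_k,R]$. These elements, for all $k\in K$, are independent modulo $W_N$. Hence, for large $R$,
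\[
\dim W_N+R|K|-N_K\le2\ell R\le R|K| .
\]
It follows that $N_K>0$ and $|I_1|=|J_1|=\ell$.

Let $I,J$ be the complements of $I_1,J_1$. Let $\mathcal R$ be a matrix of $\ell$ independent rows from $W^K$, evaluated at a general time. Then $\mathcal RYe_i=0$ for $i\in I$, and $\mathcal RGZe_a=0$ for $a\in J$. Borel summation preserves these relations. So the space of constant vectors annihilated by $\mathcal RF^{(\infty)}$ contains $\CC^I$ and $C\,\CC^J$. Its dimension is at most $n-\ell$, so it equals both. It is preserved by $\nu$, because $\mathcal R$ is single valued. Thus $(I,J)$ is invariant, and $N_{I\cup\bar J}=-N_K<0$.
\end{proof}

\begin{lemma}\label{lem:degree}
For the monodromy datum of a solution, every invariant pair has $\deg(I,J)\ge0$. If equality holds, then $\bA(A,G)$ preserves $\CC^{I\cup\bar J}$.
\end{lemma}

\begin{proof}
Gaussian elimination shows that the factors of $\nu$ in \eqref{LU} preserve $\CC^I$, and that those of $\nu'$ preserve $\CC^J$. Taking determinants on these subspaces shows that the degree is an integer.

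The Stokes matrices are unipotent. So $\bigwedge_{i\in I}F^{(\infty)}e_i$ is the same in all Stokes sectors, and likewise for $\bigwedge_{a\in J}F^{(0)}e_a$. These two differ by a nonzero constant factor. Therefore
\[
\xi^{-\sum_J\theta_{\bar a}}\exp\Big(-\xi\sum_Iu_i+\xi^{-1}\sum_Jv_a\Big)\bigwedge_{i\in I}F^{(\infty)}e_i
\]
is single valued. At $0$ it tends to a nonzero multiple of $\bigwedge_JGe_a$. At infinity it is asymptotic to $\xi^{\deg(I,J)}\bigwedge_Ie_i$. So it is a polynomial of degree $\deg(I,J)$, and this degree is nonnegative.

If the degree is $0$, the polynomial is constant. Then $F^{(\infty)}(\xi)\,\CC^I=\CC^I=G\,\CC^J$, and \eqref{lin} gives $A\,\CC^I\subset\CC^I$. These conditions say that $\bA$ preserves $\CC^{I\cup\bar J}$.
\end{proof}

\subsection{Every solution is a transform of a shrinking solution}

In \cite{WX}, the logarithms of the eigenvalues of $\nu^{[k]}$ must have a prescribed sum. This is the source of the exceptional cases. We instead take all logarithms in one half-open strip, and record the error in the sums as the vector $N$.

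\begin{prop}\label{prop:class}
For every monodromy datum $(\theta,\nu,C)$ there is a unique $(\bb,N)\in\cB_0\times\mathcal Q$ such that $\sol(\bb)$ has the matrices $\nu,C$ and $\theta_j=\theta_j(\bb)+\eta_jN_j$. The following are equivalent:

$(i)$ the datum comes from a solution, that is, the $N$-transform of $\sol(\bb)$ exists;

$(ii)$ every invariant pair of the datum has nonnegative degree;

$(iii)$ the pair $(\bb,N)$ is admissible.
\end{prop}

\begin{proof}
By \eqref{LU}, each $\nu^{[k]}$ is invertible. Write its eigenvalues as $e^{2\pi\I\lambda}$ with $0\le\operatorname{Re}\lambda<1$. Both hypotheses of Lemma \ref{lem:TX} then hold automatically. So there is a unique $A_0$ with $\nu_+(A_0)=\nu$ whose blocks $A_0^{[k]}$ have spectra in this strip. Likewise there is a unique such matrix $M$ with $\nu_-(-M)=\nu'$.

Formula \eqref{WXmono} forces $G_0=\mathcal C_+(A_0)^{-1}C\,\mathcal C_-(-M)$. The relation $\nu'=C^{-1}\nu^{-1}C$ becomes $G_0^{-1}e^{2\pi\I A_0}G_0=e^{2\pi\I M}$. The map $X\mapsto e^{2\pi\I X}$ is injective on matrices with spectrum in the strip. So $M=G_0^{-1}A_0G_0$. This proves the existence and uniqueness of $\bb=(A_0,G_0)\in\cB_0$. By \eqref{LU} and the trace condition, $N_j:=\eta_j(\theta_j-\theta_j(\bb))$ defines an element of $\mathcal Q$.

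We claim that $(I,J)$ is invariant if and only if $\bA(\bb)$ preserves $\CC^{I\cup\bar J}$, and that then $\deg(I,J)=N_{I\cup\bar J}$. The ``if'' part follows from \eqref{WXmono}.

Conversely, let $(I,J)$ be invariant. For an invertible matrix $X$, let $\mathrm{lg}(X)$ be the sum of the numbers $\lambda$ in the strip such that $e^{2\pi\I\lambda}$ runs over its eigenvalues. Then $\theta_k(\bb)=\mathrm{lg}(\nu^{[k]})-\mathrm{lg}(\nu^{[k-1]})$. Each $\nu^{[k]}$ is block triangular with respect to $I$ and its complement. Passing from $k-1$ to $k$ changes only the diagonal block containing $k$. Summing over $k\in I$, and arguing in the same way for $\nu'$, we get
\[
\sum_{i\in I}\theta_i(\bb)=\mathrm{lg}(\nu|_{\CC^I})=\mathrm{lg}\big((\nu'|_{\CC^J})^{-1}\big)=\sum_{a\in J}\theta_{\bar a}(\bb).
\]
So $(I,J)$ has degree $0$ for $\sol(\bb)$, and degree $N_{I\cup\bar J}$ for the given datum. By Lemma \ref{lem:degree}, $\bA(\sol(\bb))$ preserves $\CC^{I\cup\bar J}$. This closed condition is preserved by the flow $\Phi_x$. By \eqref{joint} it holds for $\bb$, which proves the claim.

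The claim gives $(ii)\Leftrightarrow(iii)$. Lemma \ref{lem:degree} gives $(i)\Rightarrow(ii)$. Lemmas \ref{lem:obstruction} and \ref{lem:schl}, applied to $\sol(\bb)$, give $(ii)\Rightarrow(i)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:mono}}

Proposition \ref{prop:class} proves Theorem \ref{thm:mono}(2). It also shows that the $N$-transforms of the $\sol(\bb)$, for admissible $(\bb,N)$, list every solution exactly once. It remains to prove Theorem \ref{thm:main}(1), and to show that these transforms are given by \eqref{formula}.

\emph{Step 1: the case $\bb\in\mathcal O$.} By \eqref{cpm} and \eqref{cc}, the entries $\bA(\varphi_q\bb)_{l,l+1}$ and $\bA(\varphi_q\bb)_{l+1,l}$ do not vanish identically. So $\bA(\bb)$ preserves no proper nonzero coordinate subspace, and every $N$ is admissible. Thus all $D_N$ and all $\beta^N_{ij}$ are nonzero.

Put
\[
\widehat\tau_N=\tau_N\exp\Big(-\tfrac12\sum_j\eta_jx_j\,\theta_j^N(\theta_j^N-1)\Big).
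\]
Substituting \eqref{formula} into \eqref{beta} shows that the $i$-th row of the matrix $\beta$ of the series solution of charge $N$ is proportional to
\begin{equation}\label{row}
\big(\eta_j(-1)^{L_1+\dots+L_j}\,\widehat\tau_{L-e_j}\big)_{j=1}^{2n},\qquad L=N+e_i .
\end{equation}
So, up to a factor, this row depends only on $N+e_i$. By Lemma \ref{lem:schl}, the transforms have the same property.

We show by induction that the series solution of charge $N$ is defined and equals the $N$-transform. For $N=0$ this is Proposition \ref{prop:zero}. Assume it for $N$, and let $N'=N+e_i-e_j$. Since $\beta_{ij}^N\ne0$, we have $\tau_{N'}\not\equiv0$. So Proposition \ref{prop:series} gives a series solution of charge $N'$.

Both this solution and the $N'$-transform have $j$-th row $\beta_{jk}=\beta^N_{ik}/\beta^N_{ij}$. The second equation in \eqref{darboux} holds for every solution, and it recovers the other rows from this one:
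\[
\beta_{km}=\partial_k\beta_{jm}/\beta_{jk},\qquad \beta_{kj}=\partial_j\beta_{km}/\beta_{jm}\qquad(j,k,m\text{ distinct}).
\]
The exponents agree too, so the two solutions coincide. This completes the induction.

Comparing \eqref{row} with \eqref{darboux}, and integrating \eqref{dlogtau}, we obtain for small $q$
\begin{equation}\label{key}
\widehat\tau_N=\pm D_N\,\widehat\tau_0,\qquad
\tau_0(x)=\exp\Big(-\int_0^\infty\sum_jj\,\big(H_j(x+r\mathbf r)-H_j^0(\bb)\big)\,dr\Big).
\end{equation}
Here $D_N$ and $H_j$ are evaluated on $\sol(\bb)$, and the sign is independent of $\bb$.

\emph{Step 2: removal of the genericity assumption.} Let $\cB'$ be a connected, relatively compact open subset of $\cB$ that meets $\mathcal O$. Such sets exhaust $\cB$. Choose one region $\Sigma$, as in Section \ref{sec:joint}, that works for all $\bb\in\cB'$.

By \eqref{joint}, \eqref{split} and \eqref{small}, the integrand in \eqref{key} decays exponentially in $r$, uniformly in $\bb\in\cB'$. So \eqref{key} defines holomorphic functions on $\Sigma\times\cB'$. The generic points of $\cB'$ form a connected set. By Lemma \ref{lem:conv} and analytic continuation, these functions equal the series $\tau_N$ at every generic $\bb\in\cB'$.

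Near any point of $\cB'$, choose coordinates $(b_1,b')$ such that the circles $|b_1|=1$, for small $b'$, consist of generic points. The Cauchy integral of $\tau_N$ over these circles is holomorphic for \emph{all} $x\in\Omega$. It reproduces $\tau_N$ for $x\in\Sigma$. Hence, at generic $\bb$, it reproduces $\tau_N$ for all $x\in\Omega$. Thus $\tau_N$ extends holomorphically to $\Omega\times\cB$, and the first identity in \eqref{key} holds for all $\bb\in\cB$.

The function $\tau_N(x;\varphi_q^{-1}\bb)$ is therefore holomorphic on $\Omega\times\cB$. For generic $\bb$ it is the power series $\sum\mathcal T_{N,\bd}(\bb)q^{\bd}$. Cauchy integrals over the same circles show that it is a holomorphic function of $(q,\bb)$ on $\{|q_l|<1\text{ for }l\ne n\}\times\cB$. Its Taylor coefficients extend the $\mathcal T_{N,\bd}$ to $\cB$, and its Taylor series converges absolutely and locally uniformly. Since $\varphi_q$ preserves $\cB$, the same is true of \eqref{tau}.

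Now let $\bb\in\cB_0$. By \eqref{key}, $\tau_0\not\equiv0$, and $\tau_N\not\equiv0$ if and only if $D_N\ne0$. By Lemma \ref{lem:schl} and Proposition \ref{prop:class}, this means that $(\bb,N)$ is admissible. In that case \eqref{darboux} and \eqref{key} express $\beta^N$ through the $\widehat\tau$, with the same signs as on $\mathcal O$. So the $N$-transform of $\sol(\bb)$ is given by \eqref{formula}. \qed

\section{Applications}\label{sec:app}

\subsection{The behaviour of an arbitrary solution as $t\to0$}

\begin{cor}\label{cor:t}
Let $\sol(\bb,N)$ be any solution, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A_0$. Fix $u$ and the ratios $v_a/v_n$ so that $\tau_N$ does not vanish identically in $t$. Then every entry of $A$ and $G$ is a power of $t$ times a quotient of two convergent series
\[
\sum_{d\ge0}\ \sum_{m\in\ZZ^n}t^{\,d+m_1\lambda_1+\dots+m_n\lambda_n}\,p_{d,m}(\log t).
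\]
Here the $p_{d,m}$ are polynomials, $|m|=O(\sqrt{d+1})$, and $\sum m_i$ is constant within each series. The series are asymptotic as $t\to0$ with bounded argument.

Suppose in addition that the eigenvalues of $\nu$ have equal moduli. Then in any sector no poles accumulate at $t=0$, and every nonzero entry is asymptotic to $c\,t^\mu(\log t)^k$ with $c\ne0$, $\mu\in\CC$ and $k\in\ZZ$.
\end{cor}

\begin{proof}
In each series of \eqref{formula}, collect the terms with $d_n=d$. For generic $\bb$, their sum is annihilated by $\prod(t\partial_t-\alpha_n)$. The product runs over the finitely many sets $S_n$ of the given degree and charge. The coefficients of this operator are symmetric polynomials in the $\lambda_i$. So the equation holds on all of $\cB$, which gives the stated form.

By Lemma \ref{lem:conv}, the terms with $d_n\ge d$ sum to $O(|t|^{d-O(\sqrt d)})$, uniformly on compact sets of generic points. The maximum principle on the circles used in Section \ref{sec:RH} extends this bound to $\cB$.

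Under the last hypothesis, all $\lambda_i$ have the same imaginary part, and so do all exponents within one series. A nonzero series then has a single dominant term.
\end{proof}

For example, let $n=2$, let all exponents of the solution be zero, and let $\nu$ have negative eigenvalues. This contains the sine-Gordon solutions left out in \cite[Section 6.1]{WX}. The eigenvalues of $A_0$ have real part $1/2$, and $N=e_3-e_2$. For $u_1=v_1=0$,
\[
\tau_N=\big(G_0^{-1}\,t^{\,1-A_0}\big)_{22}+O(|t|^{3/2-\varepsilon}).
\]
Jordan blocks of $A_0$ account for the logarithmic solutions. Eigenvalues $\frac12\pm\I\kappa$ account for the solutions that oscillate in $\log t$.

\subsection{A Fourier expansion of the tau function}

The tau function of \cite{JMU} is defined by $d\log\tau=H$. Let $\bb\in\cB$ be generic, and let $\boldsymbol\lambda$ be the list of its $n^2$ eigenvalues. Write $\lambda\in l$ if $\lambda$ is on level $l$.

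Let $\mathcal F(\boldsymbol\lambda;q)$ be the sum of $\wt(S)q^{\bd(S)}$ over the configurations with $\sum\epsilon(y)=0$ on every class $\lambda+\ZZ$. By \eqref{cc}, it depends only on $\boldsymbol\lambda$ and $q$. It is a power series with constant term $1$, convergent for $|q_l|<1$, $l\ne n$. With $\mathcal G$ the Barnes function, put
\[
\mathcal Z(\boldsymbol\lambda)=\prod_l\frac{\prod_{\lambda\in l,\ \mu\in l+1}\mathcal G(1+\mu-\lambda)}{\prod_{\lambda,\mu\in l}\mathcal G(1+\mu-\lambda)},\qquad
\widehat c_\lambda=c_\lambda^+\frac{\mathcal Z(\boldsymbol\lambda)}{\mathcal Z(\boldsymbol\lambda+e_\lambda)} .
\]

\begin{cor}\label{cor:kyiv}
Up to a constant factor, the tau function of $\sol(\bb)$ on $\Omega$ is
\[
e^{-\frac12\sum_j\eta_j\theta_j^2x_j}\sum_{\mathbf m}(-1)^{\frac12\sum m_\lambda^2}\ \prod_\lambda\widehat c_\lambda^{\,m_\lambda}\ \prod_lq_l^{\frac12\sum_{\lambda\in l}(\lambda+m_\lambda)^2}\ \mathcal Z(\boldsymbol\lambda+\mathbf m)\,\mathcal F(\boldsymbol\lambda+\mathbf m;q).
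\]
The sum is over the $\mathbf m=(m_\lambda)\in\ZZ^{n^2}$ with sum zero on each level, and it converges absolutely.
\end{cor}

\begin{proof}
The identity \eqref{dlogtau} holds for $\sol(\bb)$ on $\mathcal O$, and hence on $\cB$. So $\tau=\exp(\sum H^0_j(\bb)x_j)\,\tau_0$.

Call a site $y$ \emph{occupied} if $\epsilon(y)=1$ and $y\in S$, or if $\epsilon(y)=-1$ and $y\notin S$. By \eqref{add}, occupying an empty site $p\in X_l$ multiplies the term $\wt(S)q^{\alpha(S)}$ by
\begin{equation}\label{occ}
c(p)^{\epsilon(p)}\,q_l^p\,\chi_l(p)/\chi_{l+1}(p),
\end{equation}
where the $\chi_j$ are formed from $S\setminus\{p\}$. Group the configurations by the sums $m_\lambda$ of $\epsilon(y)$ over $S\cap(\lambda+\ZZ)$. The lowest configuration of a group occupies exactly the sites $\lambda+r$ with $r<m_\lambda$. The others arise from it by moving particles from $p-1$ to $p$.

By \eqref{occ}, \eqref{cy} and \eqref{cc}, such a move multiplies the term by
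\[
q_l\,\frac{\mathcal Y_{l-1}(p)\mathcal Y_{l+1}(p)}{\mathcal Y_l(p)^2},\qquad
\mathcal Y_l(s)=P_l(s)\prod_{y\in S_l}\Big(\frac{s-y-1}{s-y}\Big)^{\epsilon(y)},
\]
where $S$ has both sites empty. The functions $\mathcal Y_l$ depend only on the occupied sites, and not on the representatives $\lambda$ of the classes. So the sum of a group is its lowest term times $\mathcal F(\boldsymbol\lambda+\mathbf m;q)$.

It remains to compute the lowest weight, which we do for every $\mathbf m\in\ZZ^{n^2}$. Put $k_l=\sum_{\mu\in l}m_\mu$ and $(z)_r=\Gamma(z+r)/\Gamma(z)$. Let $\lambda\in l$. By \eqref{occ}, \eqref{cy} and \eqref{cc}, raising $m_\lambda$ by one multiplies the lowest weight by
\[
(-1)^{k_l+k_{l+1}}\,c_\lambda^+\ \prod_{\mu\in l\pm1}(1+\lambda-\mu)_{m_\lambda-m_\mu}\ \prod_{\mu\in l}(1+\lambda-\mu)_{m_\lambda-m_\mu}^{-2}.
\]
The expression
\[
\prod_\lambda(-1)^{m_\lambda(m_\lambda-1)/2}\,\widehat c_\lambda^{\,m_\lambda}\cdot\mathcal Z(\boldsymbol\lambda+\mathbf m)/\mathcal Z(\boldsymbol\lambda)
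\]
obeys the same recursion. This follows from $\mathcal G(z+1)=\Gamma(z)\mathcal G(z)$ and $(z)_{-r}=(-1)^r/(1-z)_r$, since levels $l$ and $l+1$ together carry an odd number of eigenvalues. Both quantities equal $1$ at $\mathbf m=0$, so they coincide.

When all $k_l=0$, the lowest configuration has $\alpha_l=\frac12\sum_{\lambda\in l}\big((\lambda+m_\lambda)^2-\lambda^2\big)$. This gives the formula, and Lemma \ref{lem:conv} gives its convergence.
\end{proof}

\end{document}
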